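\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amscd,amsmath}
\usepackage{latexsym}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill $\Box$\par\medskip}

\title{\bf Polyhedral Harmonics and Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The function spaces defined by the mean value property over a skeleton of a convex polytope are classified, in every dimension, for every skeleton and for every prescribed symmetry group. They are exactly the finite-dimensional solution spaces of those invariant systems with constant coefficients that have at most one homogeneous equation of each order and an elliptic equation of order two. When the group is irreducible, the $n+1$ skeletons of a single $n$-dimensional polytope can be assigned any $n+1$ such spaces. The problem is reduced to prescribing finitely many moments. This is done for the boundary by solving a free boundary problem, and for the lower skeletons by a subdivision that multiplies the faces of one dimension.
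\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a convex polytope of dimension $n\ge2$ in $\R^n$. For $0\le k\le n$ we write $P(k)$ for the union of its $k$-dimensional faces and $\mu_k$ for the Euclidean measure on $P(k)$, so that $\mu_0$ counts vertices. The space $\cH_{P(k)}$ of {\it $P(k)$-harmonic functions} consists of the continuous functions $f$ on $\R^n$ with
\begin{equation}\label{eqn:mvp}
f(x)=\frac{1}{\mu_k(P(k))}\int_{P(k)}f(x+ry)\,d\mu_k(y)\qquad(x\in\R^n,\ r>0).
\end{equation}
Answering a question of Friedman and Littman \cite{FL}, Iwasaki \cite{Iw1} proved that $\cH_{P(k)}$ always has finite dimension and contains only polynomials. This holds for non-convex polytopes as well.

The next question is what these spaces are. Let $G=\{g\in O(n):gP=P\}$ be the symmetry group of $P$, and let $\cH_G$ be the space of functions annihilated by $\varphi(\partial)$ for all $G$-invariant polynomials $\varphi$ with $\varphi(0)=0$. Then $\cH_G\subset\cH_{P(k)}$. For a regular polytope centered at the origin the two spaces coincide, and Steinberg's theorem \cite{St} describes them. This is the outcome of a series of works \cite{Iw2,IKM} concluded by the case of the cube \cite{Iw4}; see \cite{Iw3} for a survey. Hasui and Iwasaki \cite{HI} then found, among the triakis solids in $\R^3$, the first examples with irreducible $G$ and $k>0$ where the inclusion is strict. Away from such special figures the subject is described in \cite{Iw4} as largely open. To our knowledge there has been no description of the spaces that can occur, or of the relations between different skeletons of one polytope. The purpose of this article is to give one.

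There is an evident necessary condition. For a finite positive measure $\mu\ne0$ with compact support, define $\cH_\mu$ as in (\ref{eqn:mvp}) and put
\[
\tau_m^\mu(\xi):=\int\langle\xi,y\rangle^m\,d\mu(y).
\]
By \cite{FL}, $\cH_\mu$ is the space of distribution solutions of
\begin{equation}\label{eqn:FL}
\tau_m^\mu(\partial)f=0\qquad(m=1,2,3,\dots).
\end{equation}
For a skeleton of $P$ the forms $\tau_m^\mu$ are $G$-invariant and $\tau_2^\mu$ is positive definite. Accordingly, given a finite group $G\subset O(n)$, we call a space $V$ {\it $G$-admissible} if it is finite-dimensional and is the solution space of a system
\begin{equation}\label{eqn:system}
\varphi_m(\partial)f=0\qquad(m=1,2,3,\dots),
\end{equation}
where $\varphi_m$ is a real $G$-invariant form of degree $m$, possibly zero, and $\varphi_2$ is positive definite. Our first main result says that there is no other restriction.

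\begin{theorem}\label{thm:class}
Let $G\subset O(n)$ be a finite group and let $0\le k\le n$. A space $V$ equals $\cH_{P(k)}$ for some convex polytope $P$ with symmetry group $G$ if and only if $V$ is $G$-admissible.
\end{theorem}

In algebraic terms, the ideals of differential operators arising from polytopes are the proper homogeneous ideals of finite codimension that contain a positive definite quadratic form and have at most one minimal generator in each degree. In particular the list does not depend on $k$. It is not enlarged by allowing non-convex polytopes, or even arbitrary measures $\mu$ whose support spans $\R^n$ and for which $\dim\cH_\mu<\infty$.

For a regular polytope all skeletons give the same space. The second main result shows that in general the skeletons are independent.

\begin{theorem}\label{thm:indep}
Let $V_0,\dots,V_n$ be $G$-admissible spaces.
\begin{enumerate}
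\item[$(1)$] For each $l\in\{n-1,n\}$ there is a simplicial convex polytope $P$ with symmetry group $G$ such that $\cH_{P(k)}=V_k$ for all $k\ne l$.
\item[$(2)$] If $V_{n-1}$ and $V_n$ consist of harmonic polynomials, then there is a simplicial convex polytope $P$ with symmetry group $G$, arbitrarily close to the unit ball, such that $\cH_{P(k)}=V_k$ for all $k=0,\dots,n$.
\end{enumerate}
\end{theorem}

If $G$ is irreducible, then $\varphi_2$ is a multiple of $|\xi|^2$ and the hypothesis in (2) is automatic. In that case {\it the sequences $(\cH_{P(0)},\dots,\cH_{P(n)})$ are exactly all sequences of $G$-admissible spaces}. For general $G$ the hypothesis cannot be omitted (Proposition \ref{prop:obstruction}). Here are two consequences.

\begin{corollary}\label{cor:group}
Let $G\subset O(n)$ be a finite group. The following are equivalent.
\begin{enumerate}
\item[$(1)$] Some convex polytope with symmetry group $G$ has $\cH_{P(k)}=\cH_G$ for some $k$.
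\item[$(2)$] Some convex polytope with symmetry group $G$ has $\cH_{P(k)}=\cH_G$ for all $k$.
\item[$(3)$] The ideal generated by the $G$-invariant forms of positive degree has at most one minimal generator in each degree.
\end{enumerate}
Among irreducible reflection groups these conditions fail exactly for the types $D_4,D_6,D_8,\dots$.
\end{corollary}

\begin{corollary}\label{cor:three}
For convex polytopes in $\R^3$, the values taken by $\dim\cH_{P(k)}$ are the even integers $\ge6$ and the odd integers $\ge23$. The four dimensions for $k=0,1,2,3$ can be chosen independently from this list.
\end{corollary}

For example, Theorem \ref{thm:indep} gives a convex polyhedron without any symmetry whose vertices, edges and surface define the harmonics of the regular tetrahedron, cube and icosahedron respectively.

A linear map carries the volume of a body to a constant multiple of the volume of its image, but it does not do so for surface area. For this reason the case $k=n-1$ of Theorem \ref{thm:class} needs a substitute for the sphere in Gauss's theorem, which is our third main result. By an {\it oval} we mean a convex body that contains the origin in its interior and has a $C^\infty$ boundary with positive principal curvatures.

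\begin{theorem}\label{thm:gauss}
Let $q$ be a positive definite quadratic form. There is an oval $K$, unique up to dilation, such that every $h\in C(K)$ with $q(\partial)h=0$ in the interior has mean value $h(0)$ with respect to the Euclidean surface measure of $\partial K$.
\end{theorem}

This is a free boundary problem of Bernoulli type. In convex rings, convex solutions of such problems were obtained by Henrot and Shahgholian \cite{HS}, and by Bianchini \cite{Bi} with data depending on the normal. We need a point source and positive curvature, and we give a direct proof based on an inequality of Borell \cite{Bo}. The idea of matching finitely many integrals exactly by a topological argument comes from the theory of averaging sets and spherical designs \cite{SZ,BV}. The passage from a differential equation to a mean value property, with complex measures allowed, was studied by Zalcman \cite{Za}. Our results depend on one another as follows:
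\[
\begin{CD}
\mbox{Theorem \ref{thm:gauss}} @>>> \mbox{Theorem \ref{thm:indep}} @>>> \mbox{Theorem \ref{thm:class}}.
\end{CD}
\]

The article is organized as follows. Section \ref{sec:moment} reduces the realization of a space to finitely many moment conditions (Proposition \ref{prop:moment}). Section \ref{sec:free} proves Theorem \ref{thm:gauss}. Section \ref{sec:top} controls the moments of the solid and of its boundary (Proposition \ref{prop:family}), and Section \ref{sec:stack} those of the remaining skeletons (Proposition \ref{prop:real}). Section \ref{sec:class} completes the proofs of the theorems and corollaries, and shows that the hypothesis of Theorem \ref{thm:indep}(2) cannot be dropped.

\section{Moment Representation}\label{sec:moment}

We translate the equality $\cH_\mu=V$ into a condition on finitely many integrals. The pairing $(\varphi,f)\mapsto\varphi(\partial)f$ between forms of degree $m$ is perfect. Hence a homogeneous ideal $I\subset\R[\xi]$ and its space of polynomial solutions determine each other. That space is finite-dimensional exactly when $I$ contains all forms of some degree. In this case every distribution solution is a polynomial, and the solution space has dimension $\dim\R[\xi]/I$.

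\begin{lemma}\label{lem:quadric}
Let $I=(\varphi_1,\varphi_2,\dots)$, where $\varphi_m$ is a form of degree $m$. If $q\in I$ is a positive definite quadratic form, then replacing $\varphi_2$ by $q$ does not change $I$.
\end{lemma}
\pf Write $q=c\varphi_2+\ell\varphi_1$ with $\ell$ linear. Since $n\ge2$, the form $q$ is not a product of real linear forms. So $c\ne0$. \qed

Let $q$ be a $G$-invariant positive definite quadratic form. We call $h$ {\it $q$-harmonic} if $q(\partial)h=0$. Write $q(\xi)=|A\xi|^2$ with $A$ symmetric and positive definite. Then $h$ is $q$-harmonic exactly when $h\circ A$ is harmonic. Let $E_q$ be the image of the unit ball under $A$. This ellipsoid is preserved by every element of $O(n)$ that preserves $q$. Put
\[
\cA(q,T):=\{\,G\mbox{-invariant $q$-harmonic polynomials } h:\ \deg h\le T,\ h(0)=0\,\}.
\]

A finite family in the dual of a finite-dimensional space $\cA$ is {\it positively spanning} if for each nonzero $h\in\cA$ some member is positive on $h$. Such a family spans $\cA^*$, and some linear combination of it with all coefficients positive is zero. The property survives small perturbations and the addition of further members.

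\begin{lemma}\label{lem:span}
Let $K$ be a $G$-invariant convex body with the origin in its interior, and let $\Omega\subset\partial K$ be such that $G\Omega$ is dense in $\partial K$. Then the evaluations at some finite set of points of $\Omega$ are positively spanning on $\cA(q,T)$.
\end{lemma}
\pf A nonzero $h\in\cA(q,T)$ vanishes at the origin. By the strong maximum principle it is positive somewhere on $\partial K$, and hence somewhere on $\Omega$. The unit sphere of $\cA(q,T)$ is compact, so finitely many points suffice. \qed

\begin{proposition}\label{prop:moment}
Let $V$ be $G$-admissible, and let $q=\varphi_2$ in a system $(\ref{eqn:system})$ defining it. For every sufficiently large $T$ there is $\Lambda\in\cA(q,T)^*$ with the following property. Suppose that $\mu$ is a $G$-invariant finite positive measure with compact support, not concentrated at the origin, and that for some $\varepsilon>0$
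\begin{equation}\label{eqn:ray}
\int h\,d\mu=\varepsilon\,\Lambda(h)\qquad(h\in\cA(q,T)).
\end{equation}
Then $\cH_\mu=V$, and the stabilizer of $\mu$ in $O(n)$ is $G$.
\end{proposition}
\pf Choose $T_0\ge2$ such that the ideal $(\varphi_1,\dots,\varphi_{T_0})$ contains all forms of degree $T_0$. The forms $\varphi_m$ with $m>T_0$ can then be changed at will. We use them to encode the group.

Take linearly independent points $x_1,\dots,x_n\in\partial E_q$ very close to a point with trivial stabilizer in $G$, and put
\[
\alpha:=\sum_{i=1}^n\sum_{g\in G}i\,\delta_{gx_i}.
\]
If $g'\in O(n)$ preserves $\alpha$, then $g^{-1}g'$ fixes $x_1$ for some $g\in G$. It sends $x_i$ to a point of $Gx_i$ close to $x_1$, which must be $x_i$. So $g'=g$, and the stabilizer of $\alpha$ is $G$. Set $\varphi_m:=\tau^\alpha_m/m!$ for $m>T_0$, and
\[
\Lambda(h):=\sum_{m\ge1}(\varphi_m(\partial)h)(0).
\]
For a form $h$ of degree $m$ we have $\langle y,\partial\rangle^mh=m!\,h(y)$. Hence $\Lambda(h)=\int h\,d\alpha$ when $m>T_0$.

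Let $G_T$ be the closed subgroup of $O(n)$ that preserves $q$ and the values of $\Lambda$ on the $q$-harmonic forms of degrees $T_0+1,\dots,T$. Suppose that $g'$ lies in every $G_T$. Transported to the unit sphere by $A^{-1}$, the measure $g'\alpha-\alpha$ has a finite expansion in spherical harmonics. It is also atomic, so it is zero and $g'\in G$. A decreasing sequence of compact Lie groups is eventually constant. Therefore $G_T=G$ for all large $T$, and we take such a $T>T_0$.

Now assume (\ref{eqn:ray}). By averaging over $G$, it holds for every $q$-harmonic form $h$ of degree $m$ with $1\le m\le T$. It says that $\tau_m^\mu-m!\,\varepsilon\varphi_m$ pairs to zero with the kernel of $q(\partial)$ in degree $m$, that is,
\[
\tau_m^\mu\equiv m!\,\varepsilon\,\varphi_m\pmod q\qquad(1\le m\le T).
\]
In particular $\tau_2^\mu$ is a multiple of $q$, and it is not zero. So $(\tau^\mu_1,\dots,\tau^\mu_T)=(\varphi_1,\dots,\varphi_T)$. This ideal contains all forms of higher degree, so (\ref{eqn:FL}) gives $\cH_\mu=V$. Finally, an element of $O(n)$ preserving $\mu$ preserves $\tau_2^\mu$, and hence $q$. By (\ref{eqn:ray}) it lies in $G_T=G$. \qed

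\section{A Free Boundary Problem}\label{sec:free}

Let $\Sp$ be the unit sphere. For an oval $K$, let $u_K$ be its Green function with pole at the origin, so that $-\Delta u_K=\delta_0$ in $K$ and $u_K=0$ on $\partial K$. For $\theta\in\Sp$, let $p_K(\theta)$ be the value of $|\nabla u_K|$ at the boundary point with outer normal $\theta$. Thus the harmonic measure of $K$ at the origin is $p_K(\nu)\,dS$, where $\nu$ is the outer normal, and $p_{\lambda K}=\lambda^{1-n}p_K$. We show in Proposition \ref{prop:free} that $p_K$ can be prescribed.

We use the following theorem of Borell \cite{Bo}; see also \cite{Bo2}. If $K_0,K_1$ are ovals and $K=\frac12(K_0+K_1)$, then
\begin{equation}\label{eqn:borell}
u_K\Bigl(\frac{x_0+x_1}2\Bigr)\ge\min\{u_{K_0}(x_0),\,u_{K_1}(x_1)\}\qquad(x_i\in K_i).
\end{equation}
Taking $K_0=K_1$ shows that the sets $\{u_K\ge c\}$ are convex.

\begin{lemma}\label{lem:compare}
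If $p_K\ge p_{K'}$ on $\Sp$, then $K\subset K'$.
\end{lemma}
\pf Let $\lambda$ be the least number with $K\subset\lambda K'$. The boundaries of $K$ and $\lambda K'$ touch at a point with a common normal $\theta$. Since $u_K\le u_{\lambda K'}$, we get $p_K(\theta)\le\lambda^{1-n}p_{K'}(\theta)$. Hence $\lambda\le1$. \qed

Fix a positive function $\psi_1\in C^\infty(\Sp)$ and put $\psi_t:=1-t+t\psi_1$ for $0\le t\le1$. In the next two lemmas $K$ is an oval with $p_K=\psi:=\psi_t$, we write $u=u_K$, and all constants depend only on $\psi_1$. Comparison with balls centered at the origin gives constants $r,R>0$ with $B_r\subset K\subset B_R$.

\begin{lemma}\label{lem:lower}
The principal radii of curvature of $\partial K$ are at most $C$.
\end{lemma}
\pf Let $K_0,K_1$ be any ovals, and let $x_i\in\partial K_i$ have normal $\theta$. Apply (\ref{eqn:borell}) to the points $x_i-s\theta/p_{K_i}(\theta)$ and let $s\downarrow0$. This gives
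\[
\frac1{p_{(K_0+K_1)/2}}\le\frac12\Bigl(\frac1{p_{K_0}}+\frac1{p_{K_1}}\Bigr).
\]
Let $O_\varepsilon$ be the rotation by the angle $\varepsilon$ in some two-plane, and put $K_\varepsilon:=\frac12(O_\varepsilon K+O_{-\varepsilon}K)$. Since $1/\psi$ is smooth, we obtain $1/p_{K_\varepsilon}\le\lambda/\psi$ with $\lambda=1+C\varepsilon^2$. Thus $p_{K_\varepsilon}\ge p_{\lambda K}$, and Lemma \ref{lem:compare} gives $K_\varepsilon\subset\lambda K$. For the support function $H$ of $K$ this means
\[
H(O_\varepsilon\theta)+H(O_{-\varepsilon}\theta)\le2(1+C\varepsilon^2)H(\theta).
\]
So $H''\le2CH\le 2CR$ along every great circle. The principal radii are values of $H''+H$. \qed

Put $\Gamma(p):=|p|/\psi(-p/|p|)$, a positive function that is homogeneous of degree one. The equation $p_K=\psi$ reads $\Gamma(\nabla u)=1$ on $\partial K$.

\begin{lemma}\label{lem:upper}
We have $|D^2u|\le C$ on $K\setminus B_{r/2}$. In particular the principal curvatures of $\partial K$ are at most $C$.
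\end{lemma}
\pf At a point where $\nabla u\ne0$, put $e:=\nabla u/|\nabla u|$. With respect to $\R^n=e^\perp\oplus\R e$ write
\[
D^2u=\begin{pmatrix}-W&b\\ b^{\top}&\tr W\end{pmatrix},\qquad \nabla\Gamma(e)=(a,s).
\]
Here $s=\Gamma(e)>0$ by homogeneity. The matrix $W$ is $|\nabla u|$ times the second fundamental form of the level set, so $W\ge0$. The gradient of the function $\Gamma(\nabla u)$ is
\[
Z=D^2u\,\nabla\Gamma(e)=\bigl(sb-Wa,\ \langle a,b\rangle+s\tr W\bigr).
\]
If $Z$ is parallel to $e$, then
\begin{equation}\label{eqn:Z}
b=Wa/s,\qquad\langle Z,e\rangle=\langle Wa,a\rangle/s+s\tr W\ \ge\ s\tr W.
\end{equation}
In particular $Z=0$ forces $D^2u=0$. The triples consisting of $t$, a unit vector $e$ and a matrix of the above shape with norm one and $W\ge0$ form a compact set. Hence $|Z|\ge c|D^2u|$ with a constant $c>0$.

Since $\Gamma D^2\Gamma$ is bounded, the function $w:=\Gamma(\nabla u)^\lambda$ satisfies
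\[
\Delta w=\lambda\Gamma^{\lambda-2}\Bigl((\lambda-1)|Z|^2+\Gamma\sum_{i,j,l}\Gamma_{ij}u_{il}u_{jl}\Bigr)\ge0
\]
wherever $\nabla u\neq0$, for a sufficiently large constant $\lambda$. On $\partial B_{r/2}$ the function $u$ is bounded below, and its first two derivatives are bounded, because $u_{B_r}\le u\le u_{B_R}$. So $w-1-Cu\le0$ on $\partial B_{r/2}$, while $w-1-Cu=0$ on $\partial K$. This function is subharmonic wherever it is positive. Therefore $w\le1+Cu$ on $K\setminus B_{r/2}$.

On $\partial K$ the vector $e$ is the inner normal, so it follows that $\lambda\langle Z,e\rangle\le C|\nabla u|$. Moreover $Z$ is parallel to $e$ there, since $\Gamma(\nabla u)$ is constant on $\partial K$. Now (\ref{eqn:Z}) bounds $W$ and $b$ on $\partial K$. The maximum principle for the harmonic entries of $D^2u$ finishes the proof. \qed

\begin{proposition}\label{prop:free}
For each positive $\psi_1\in C^\infty(\Sp)$ there is exactly one oval $K$ with $p_K=\psi_1$.
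\end{proposition}
\pf Uniqueness follows from Lemma \ref{lem:compare}. The set of $t\in[0,1]$ for which $p_K=\psi_t$ has a solution contains $t=0$, where $K$ is a ball. We show that it is closed and open.

Near a boundary point of a solution, choose coordinates $(x',x_n)$ with the $x_n$-axis along the inner normal. As in \cite{KN}, take $y=(x',u)$ as independent variables and $v=x_n$ as the unknown. By Lemma \ref{lem:upper} this is possible in a half-ball of uniform size, with a uniform $C^2$ bound for $v$. The problem becomes a uniformly elliptic equation with an oblique boundary condition,
\[
\sum_{i,j} a^{ij}(\nabla v)\,v_{ij}=0\quad(y_n>0),\qquad v_n=\Gamma(-v_1,\dots,-v_{n-1},1)\quad(y_n=0),
\]
where the $a^{ij}$ are smooth. Each $v_l$ with $l<n$ solves a linear oblique derivative problem with uniformly Lipschitz coefficients and bounded right-hand side. The $L^p$ estimates of \cite{ADN} bound $v_l$ locally in $W^{2,p}$ for every $p<\infty$. The equation then bounds $v$ in $W^{3,p}$, and the Schauder estimates bound all higher derivatives. So the solutions form a precompact family in the $C^\infty$ topology. By Lemma \ref{lem:lower} their limits are ovals. This proves closedness. The same transformation, with difference quotients, shows that a solution of class $C^{2,\alpha}$ is $C^\infty$.

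For openness, let $K$ be a solution and move its boundary to $\{x+f(x)\nu(x)\}$, where $f\in C^{2,\alpha}(\partial K)$ is small. The boundary value of $\Gamma(\nabla u)$ for the new domain, regarded as an element of $C^{1,\alpha}(\partial K)$, is a $C^1$ function of $(f,t)$. This is seen by pulling the Dirichlet problem back to $K$. Its derivative with respect to $f$ at $f=0$ is
\[
f\longmapsto\langle\nabla\Gamma(e),\nabla\dot u\rangle-\frac{\langle Z,e\rangle}{|\nabla u|}\,\dot u,
\]
where $\dot u$ is the harmonic function in $K$ with boundary values $|\nabla u|f$. The vector $\nabla\Gamma(e)$ points strictly inward, and $\langle Z,e\rangle>0$ by (\ref{eqn:Z}). By the solvability of the oblique derivative problem \cite[Theorem 6.31]{GT}, the derivative is an isomorphism from $C^{2,\alpha}(\partial K)$ onto $C^{1,\alpha}(\partial K)$. The implicit function theorem gives solutions for nearby $t$, and these still have positive curvature. \qed

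\noindent{\it Proof of Theorem $\ref{thm:gauss}$}. Write $q(\xi)=|A\xi|^2$ as before and $K=AK'$. The surface measure of $\partial K$ pulls back to $\det A\cdot|A^{-1}\nu|\,dS$ on $\partial K'$. So the required mean value property says that $p_{K'}(\theta)$ is a constant multiple of $|A^{-1}\theta|$. Apply Proposition \ref{prop:free}; a dilation changes the constant. \qed

\section{The Solid and Its Boundary}\label{sec:top}

In this section and the next we fix an integer $T$ and $G$-invariant positive definite quadratic forms $q_0,\dots,q_n$. Put $\cA_k:=\cA(q_k,T)$, and define $M_k(P)\in\cA_k^*$ by
\[
M_k(P)(h):=\int_{P(k)}h\,d\mu_k .
\]
For $k=n-1$ and $k=n$ this makes sense for any convex body. Let $J$ be one of the sets $\{n\}$, $\{n-1\}$, $\{n-1,n\}$. In the last case we assume $q_{n-1}=q_n=|\xi|^2$. Write $M_J:=(M_j)_{j\in J}$. We look for a nondegenerate zero of $M_J$, first among ovals and then among polytopes.

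\begin{lemma}\label{lem:oval}
There is a $G$-invariant oval $K$ such that $M_J(K)=0$ and the first variation of $M_J$ under smooth $G$-invariant deformations of $K$ is surjective. If $J=\{n-1,n\}$, then $K$ can be taken arbitrarily close to the unit ball.
\end{lemma}
\pf For $J=\{n\}$ take $K=E_{q_n}$. A deformation with normal velocity $f$ changes $M_n(h)$ at the rate $\int_{\partial K}hf\,dS$. For $f=h\ne0$ this is positive. So no nonzero $h$ annihilates all variations, which is surjectivity.

For $J=\{n-1\}$ take the oval of Theorem \ref{thm:gauss} for $q_{n-1}$. It is $G$-invariant by uniqueness. The rate is now $\int_{\partial K}(\partial_\nu h+\kappa h)f\,dS$, where $\kappa>0$ is the sum of the principal curvatures. A nonzero $h\in\cA_{n-1}$ attains a positive maximum over $K$ at a boundary point, and there $\partial_\nu h+\kappa h>0$. So the choice $f=\partial_\nu h+\kappa h$ gives a positive rate.

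Let $J=\{n-1,n\}$ and $\cA:=\cA_{n-1}=\cA_n$. At the ball the two first variations are proportional in each degree, so we go to second order. Consider the body with radial function $R=1+tv+t^2p$ on $\Sp$. Here $p\in\cA$, and $v$ is smooth, $G$-invariant and orthogonal to $\cA$ in $L^2(\Sp)$. The space $\cA$ is spanned by forms. For a form $h\in\cA$ of degree $m$, put $c=m+n-1$. Then
\[
M_n(h)=\int_\Sp\frac{hR^{c+1}}{c+1},\qquad M_{n-1}(h)=\int_\Sp hR^c\sqrt{1+|\nabla R|^2/R^2}.
\]
Since $\int_\Sp h=\int_\Sp hv=0$, expansion in $t$ gives
\begin{equation}\label{eqn:second}
\begin{aligned}
t^{-2}M_n(h)&=\int_\Sp h\Bigl(p+\frac c2v^2\Bigr)+O(t),\\
2t^{-2}\bigl(M_{n-1}(h)-cM_n(h)\bigr)&=\beta(v)(h)+O(t),
\end{aligned}
\end{equation}
where $\beta(v)\in\cA^*$ is defined on forms by
\[
\beta(v)(h):=\int_\Sp h\,\bigl(|\nabla v|^2-cv^2\bigr).
\]

By Lemma \ref{lem:span}, choose points $x_i\in\Sp$ in distinct orbits whose evaluations are positively spanning. Let $v_i$ be a smooth invariant function that is supported in the orbit of a small cap about $x_i$, is orthogonal to $\cA$, and has $\int_\Sp|\nabla v_i|^2=1$. It exists because orthogonality imposes only finitely many linear conditions. As the cap shrinks, $\int_\Sp v_i^2\to0$ by the Poincar\'e inequality, so $\beta(v_i)$ tends to the evaluation at $x_i$. Fix caps so small that the $v_i$ have disjoint supports and the $\beta(v_i)$ are positively spanning.

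For $v=\sum\sqrt{w_i}\,v_i$ with all $w_i>0$ we have $\beta(v)=\sum w_i\beta(v_i)$. This is a surjective linear function of $w$, and it vanishes at some positive $w$. The left-hand sides of (\ref{eqn:second}) extend to a smooth map of $(t,p,w)$ near $t=0$. At $t=0$ this map has a zero, obtained by solving first for $w$ and then for $p$, and its derivative in $(p,w)$ is surjective there. By the implicit function theorem it has such a zero for every small $t>0$. The corresponding bodies tend to the ball in $C^\infty$, so they are ovals for small $t$. \qed

The {\it gauge} of a convex body with the origin in its interior is the convex function $\gamma$, positively homogeneous of degree one, for which the body is $\{\gamma\le1\}$. The {\it face fan} of a polytope consists of the cones over its proper faces.

\begin{proposition}\label{prop:family}
There is a family of $G$-invariant simplicial convex polytopes $Q_a$, with vertices depending smoothly on $a$ near $0\in\R^s$, that has the following properties.
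\begin{enumerate}
\item[$(1)$] All $Q_a$ contain the origin in their interior and have the same face fan $\Sigma$. The group $G$ permutes the facets freely.
\item[$(2)$] The map $a\mapsto M_J(Q_a)$ vanishes at $a=0$ and has surjective derivative there.
\end{enumerate}
The polytope $Q_0$ can be taken arbitrarily close to the oval $K$ of Lemma $\ref{lem:oval}$.
\end{proposition}
\pf Let $\gamma$ be the gauge of $K$. Choose invariant functions $f_1,\dots,f_s$, positively homogeneous of degree one and smooth off the origin, such that $a\mapsto M_J(\{\gamma+\sum a_if_i\le1\})$ has surjective derivative at $0$. As $K$ has positive curvature, we may scale the $f_i$ so that all $\gamma\pm f_i$ are gauges. Note that
\[
\gamma+\sum_ia_if_i=\sum_{i,\pm}\Bigl(\frac1{2s}\pm\frac{a_i}2\Bigr)(\gamma\pm f_i),
\]
and that the coefficients are positive for small $a$.

Approximate each $\gamma\pm f_i$ uniformly on $\Sp$ by the gauge $\gamma_i^\pm$ of an invariant polytope. The sum of all $\gamma_i^\pm$ is the gauge of an invariant polytope $Q'$. Let $\Sigma$ be the fan over the barycentric subdivision of $\partial Q'$. Each $\gamma_i^\pm$ is linear on the cones of $\Sigma$. An element of $G$ that fixes a maximal cone fixes $n$ linearly independent barycenters, so it is the identity. Moreover $\Sigma$ is the face fan of an invariant polytope, with gauge $\gamma_*$ say. This polytope is obtained by pulling the barycenters slightly outward in order of decreasing dimension, by the same factor in each dimension \cite{ES}. For $\eta>0$ put
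\[
\gamma_a:=\eta\gamma_*+\sum_{i,\pm}\Bigl(\frac1{2s}\pm\frac{a_i}2\Bigr)\gamma_i^\pm,\qquad Q_a:=\{\gamma_a\le1\}.
\]
The function $\gamma_a$ is linear on each cone of $\Sigma$ and strictly convex across each wall. This gives (1).

In polar coordinates,
\[
M_n(Q_a)(h)=\int_\Sp\int_0^{1/\gamma_a}h(r\theta)\,r^{n-1}dr\,d\theta,\qquad
M_{n-1}(Q_a)(h)=\int_\Sp h\Bigl(\frac\theta{\gamma_a}\Bigr)\frac{|\nabla\gamma_a|}{\gamma_a^n}\,d\theta,
\]
and $|\nabla\gamma_a|\ge\gamma_a$ on $\Sp$. Now improve the approximations, and choose $\eta$ so that $\eta\gamma_*\to0$. The gradients of uniformly convergent gauges converge boundedly almost everywhere. Hence these integrals converge to those for $\gamma+\sum a_if_i$, together with their first derivatives in $a$, uniformly near $a=0$. A zero with surjective derivative persists under such convergence. So for a good enough approximation, $M_J(Q_a)$ has such a zero close to $0$. Move the origin of the parameter space to this zero. \qed

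\section{Stacked Triangulations}\label{sec:stack}

We turn to the skeletons of dimension less than $d:=n-1$. Their measures can be changed greatly by subdividing facets, while the solid and its boundary stay the same. The outcome is Proposition \ref{prop:real}.

Put $Q:=Q_0$. Choose one facet of $Q$ from each orbit, and let $\Omega$ be the union of their relative interiors. A {\it stacking} replaces a $d$-simplex of a triangulation of $\partial Q$ by the cones from an interior point over its faces. It destroys no simplex of dimension less than $d$. Every stacking below is made in $\Omega$ and repeated at all its $G$-translates, which lie in different facets of $Q$. For a triangulation $\cT$ and $k<d$, define $M_k(\cT)\in\cA_k^*$ by integration over all its $k$-simplices.

\begin{lemma}\label{lem:sites}
There are a triangulation $\cT$ obtained from $\partial Q$ by stackings, and for each $k<d$ a finite set $\cR_k$ of $k$-simplices $\rho\subset\Omega$ of $\cT$ with weights $w_\rho>0$, such that all these simplices are pairwise disjoint and the following hold.
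\begin{enumerate}
\item[$(1)$] $\sum_{\rho\in\cR_k}w_\rho\int_\rho h\,d\mu_k=0$ for all $h\in\cA_k$.
\item[$(2)$] The functionals $h\mapsto\int_\rho\partial_eh\,d\mu_k$ span $\cA_k^*$, where $\rho\in\cR_k$ and $e$ is parallel to the facet of $Q$ containing $\rho$.
\end{enumerate}
\end{lemma}
\pf If the tangential derivatives of $h\in\cA_k$ vanish on $\Omega$, then $h$ is constant on $\partial Q$, and so $h=0$. Together with Lemma \ref{lem:span}, this gives a finite set $X_k\subset\Omega$ at which the evaluations are positively spanning and the tangential derivatives span $\cA_k^*$. Both properties persist when the value at each $x\in X_k$ is replaced by the mean over a $k$-simplex close enough to $x$ in the same facet. This yields (1) and (2), once such simplices are available.

We produce them one after another, using new vertices each time. Stack at a point $v_0$ close to $x$. For $i=1,\dots,k$, stack at a point $v_i$ close to $v_0$ inside a $d$-simplex containing $[v_0,\dots,v_{i-1}]$. Then $[v_0,\dots,v_k]$ is a simplex of the triangulation, and later stackings do not destroy it. \qed

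Translate each selected simplex $\rho$ by a small vector $b_\rho$ parallel to its facet, and its $G$-translates correspondingly. Each stacking point stays inside the simplex in which it was inserted. So we get a triangulation of $\partial Q$ of the same combinatorial type. Carry it to $\partial Q_a$ by the map that is linear on each cone of $\Sigma$ and sends vertices to corresponding vertices. Call the result $\cT(a,b)$, and let $\rho(a,b)$ be the image of $\rho$. Define
\[
F_k(a,b)(h):=|G|\sum_{\rho\in\cR_k}w_\rho\int_{\rho(a,b)}h\,d\mu_k\quad(k<d),\qquad F_j(a,b):=M_j(Q_a)\quad(j\in J).
\]
These are the components of a smooth map $F$ into $Y:=\bigoplus_{k<d}\cA_k^*\oplus\bigoplus_{j\in J}\cA_j^*$, and $F(0,0)=0$. The components $F_j$ depend only on $a$. The component $F_k$ depends only on $a$ and on the $b_\rho$ with $\rho\in\cR_k$. By Proposition \ref{prop:family}(2) and Lemma \ref{lem:sites}(2), the derivative of $F$ at $(0,0)$ is surjective. Hence on a small closed ball $D\subset Y$ about $0$ there is a continuous map $y\mapsto(a(y),b(y))$, vanishing at $0$, with
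\begin{equation}\label{eqn:section}
F(a(y),b(y))=y\qquad(y\in D).
\end{equation}
Write $\cT_y:=\cT(a(y),b(y))$. The ball $D$ is fixed from now on.

\begin{lemma}\label{lem:multiply}
For every $\eta>0$ there are an integer $N\ge1$ and refinements $\cT'_y$ of $\cT_y$ such that
\[
\bigl|N^{k-d}M_k(\cT'_y)-y_k\bigr|<\eta\qquad(y\in D,\ k<d).
\]
They are obtained by a sequence of stackings whose combinatorial pattern and barycentric coordinates do not depend on $y$.
\end{lemma}
\pf Let $0<\delta<1$. We treat the selected simplices one after another. Let $\rho=[v_0,\dots,v_k]$ correspond to a member of $\cR_k$, and put $N_\rho:=\lceil N^{d-k}w_\rho\rceil$. Choose a $d$-simplex
\[
\sigma=[v_0,\dots,v_k,z_1,\dots,z_{d-k}]
\]
of the current triangulation that contains $\rho$. Note that $d-k\ge1$. Stack at the point $z:=(1-\delta)v_0+\delta\,\bar\sigma$, where $\bar\sigma$ is the barycenter of $\sigma$. Then replace $\sigma$ by the new simplex $[v_0,\dots,v_k,z_2,\dots,z_{d-k},z]$. Perform this step $d-k+N_\rho$ times.

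Each stacking adds a bounded number of simplices of bounded volume, with bounds independent of $N$, $\delta$ and $y$. After the first $d-k$ steps, all the $z_i$ are within $O(\delta)$ of $v_0$. Consider one of the remaining $N_\rho$ steps. A new $j$-simplex has as vertices $z$ and $j$ vertices of $\sigma$. If $v_0$ or some $z_i$ is among the latter, it has an edge of length $O(\delta)$, and so its volume is $O(\delta)$. For $j>k$ this applies to every new $j$-simplex. For $j=k$ it applies to all except $[z,v_1,\dots,v_k]$, which is within $O(\delta)$ of $\rho$. So this step adds $\int_\rho h\,d\mu_k+O(\delta)$ to $M_k(h)$. It adds $O(\delta)$ to $M_j(h)$ for $k<j<d$, and $O(1)$ for $j<k$.

Now sum over all $\rho$ and their $G$-translates. The contributions to $M_k$ are as follows:
\begin{itemize}
\item the simplices of $\cT_y$ and all the initial steps give $O(1)$;
\item the remaining steps for selected simplices of dimension greater than $k$ give $O(N^{d-k-1})$;
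\item those for dimension less than $k$ give $O(\delta N^d)$;
\item those for dimension $k$ give $N^{d-k}F_k(a(y),b(y))+O(1)+O(\delta N^d)$.
\end{itemize}
By (\ref{eqn:section}),
\[
N^{k-d}M_k(\cT'_y)=y_k+O(1/N)+O(\delta N^k)
\]
uniformly on $D$. Choose $N$ large and then $\delta$ small. \qed

\begin{proposition}\label{prop:real}
Let $\Lambda_k\in\cA_k^*$ be given for $k<d$ and for $k\in J$. There is a $G$-invariant simplicial convex polytope $P$, arbitrarily close to the oval of Lemma $\ref{lem:oval}$, such that $M_k(P)=\varepsilon_k\Lambda_k$ with some $\varepsilon_k>0$ for all these $k$.
\end{proposition}
\pf The triangulation $\cT'_y$ arises from $\partial Q_{a(y)}$ by a fixed finite sequence of orbits of stackings, whose barycentric coordinates are continuous in $y$. We imitate this sequence with convex polytopes, starting from $Q_{a(y)}$. At each stage, take the point with the prescribed barycentric coordinates in the corresponding facet of the current polytope. Multiply it by $1+\varepsilon$, and take the convex hull with its $G$-orbit. For small $\varepsilon>0$ each new point lies beyond its own facet and beneath all the others. The result is then simplicial, and its boundary complex is the stacked one. Since $D$ is compact, at each stage one value of $\varepsilon$ serves for all $y$.

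We obtain invariant simplicial convex polytopes $P_y$ of the combinatorial type of $\cT'_y$. Their vertices are continuous in $y$, and are as close as we wish to those of $\cT'_y$, uniformly on $D$. For a fixed combinatorial type all moments are continuous functions of the vertices. Define $\Phi:D\to Y$ by
\[
\Phi_k(y):=N^{k-d}M_k(P_y)\quad(k<d),\qquad\Phi_j(y):=M_j(P_y)\quad(j\in J).
\]
This map is continuous. Let $r_0$ be the radius of $D$. By (\ref{eqn:section}) and Lemma \ref{lem:multiply} we can arrange that $|\Phi(y)-y|\le r_0/2$ on $D$.

Choose $y^*=\varepsilon'(\Lambda_k)_k$ with $\varepsilon'>0$ and $|y^*|\le r_0/2$. The map $y\mapsto y^*+y-\Phi(y)$ sends $D$ into itself. By Brouwer's theorem it has a fixed point $y$, and $P:=P_y$ has the required moments. It is as close to $Q_0$ as we wish if $D$ and the outward displacements are small. \qed

\section{Classification and Consequences}\label{sec:class}

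It remains to put the pieces together.

\medskip\noindent{\it Proofs of Theorems $\ref{thm:class}$ and $\ref{thm:indep}$}. Let $q_k$ be the quadratic form in a system defining $V_k$. For Theorem \ref{thm:indep}(1), take $J=\{n-1,n\}\setminus\{l\}$. For Theorem \ref{thm:indep}(2), take $J=\{n-1,n\}$. In this case $|\xi|^2$ lies in the ideals of $V_{n-1}$ and $V_n$, so Lemma \ref{lem:quadric} lets us take $q_{n-1}=q_n=|\xi|^2$.

Choose $T$ so large that Proposition \ref{prop:moment} applies to every $V_k$, and let $\Lambda_k$ be the functionals it provides. Let $P$ be the polytope of Proposition \ref{prop:real}. By Proposition \ref{prop:moment}, $\cH_{P(k)}=V_k$ for $k\le n-2$ and for $k\in J$. A symmetry of $P$ preserves $\mu_0$, so the same proposition shows that the symmetry group is exactly $G$. This proves Theorem \ref{thm:indep}.

Taking all $V_k$ equal to $V$ in Theorem \ref{thm:indep}(1), with a suitable $l$, gives the sufficiency in Theorem \ref{thm:class}. The necessity follows from (\ref{eqn:FL}) and the finite-dimensionality theorem of \cite{Iw1}. \qed

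\noindent{\it Proof of Corollary $\ref{cor:group}$}. If (1) holds, the ideal in (3) equals the ideal of the system (\ref{eqn:FL}), so (3) holds. Assume (3). The minimal generators can be chosen invariant, and by Lemma \ref{lem:quadric} we may take $\varphi_2=|\xi|^2$. As $G$ is finite, the ideal has finite codimension. So $\cH_G$ is $G$-admissible and consists of harmonic polynomials, and Theorem \ref{thm:indep}(2) gives (2). Clearly (2) implies (1).

For a reflection group the basic invariants are minimal generators, so (3) says that their degrees are distinct. By the table of degrees \cite[\S3.7]{Hu}, the only irreducible groups with a repeated degree are those of type $D_n$ with $n\ge4$ even. \qed

\noindent{\it Proof of Corollary $\ref{cor:three}$}. We determine the codimensions of the ideals $I=(\varphi_1,\varphi_2,\dots)$ of admissible spaces for the trivial group. After a linear change of variables, $\varphi_2=x^2+y^2+z^2$. The ring $R:=\R[x,y,z]/(\varphi_2)$ is a domain, and its part of degree $m$ has dimension $2m+1$. The graded parts of $R/(z)$ have dimensions $1,2,2,2,\dots$. A nonzero form of degree $m\ge1$ in $R/(z)$ is $\operatorname{Re}\,c(x+iy)^m$ with $c\in\mathbb{C}\setminus\{0\}$, and its multiples fill all higher degrees. So the quotient of $R/(z)$ by such a form has dimension $2m$.

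If $\varphi_1\ne0$, we may rotate so that $\varphi_1$ is a multiple of $z$. The codimension is then $2m$, where $\varphi_m$ is the first form that is nonzero in $R/(z)$. Necessarily $m\ge3$, and every such $m$ occurs.

If $\varphi_1=0$, count the multiples of $\varphi_3,\varphi_4,\varphi_5$ in $R$. In degrees $0,\dots,5$ the quotient has dimensions at least
\[
1,\quad3,\quad5,\quad7-1,\quad9-3-1,\quad11-5-3-1,
\]
whose sum is $22$. Hence an odd codimension is at least $23$.

To realize the odd values, choose forms $\alpha_2,\alpha_3$ of degrees $2,3$ such that $\varphi_2,\alpha_2,\alpha_3$ is a regular sequence. The graded parts of $R/(\alpha_2,\alpha_3)$ have dimensions $1,3,4,3,1$. Let $\alpha_4$ span its part of degree four, and put $\mathfrak a:=(\alpha_2,\alpha_3,\alpha_4)\subset R$. Then $\dim R/\mathfrak a=11$, and $\mathfrak a$ contains all forms of degree at least four. For $m\ge6$ take
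\[
\varphi_3=z\alpha_2,\quad\varphi_4=z\alpha_3,\quad\varphi_5=z\alpha_4,\quad\varphi_m=\operatorname{Re}\,(x+iy)^m,
\]
and let the remaining forms other than $\varphi_2$ be zero. The quotient maps onto $R/(z,\varphi_m)$ with kernel $zR/z\mathfrak a\cong R/\mathfrak a$. Its dimension is therefore $2m+11$, which runs through all odd integers $\ge23$.

All these examples consist of harmonic polynomials. So Theorems \ref{thm:class} and \ref{thm:indep}(2) give both assertions. \qed

We now show that convexity does tie the two top skeletons together.

\begin{proposition}\label{prop:obstruction}
There are spaces $V_{n-1},V_n$, admissible for the trivial group, such that no convex polytope has both $\cH_{P(n-1)}=V_{n-1}$ and $\cH_{P(n)}=V_n$.
\end{proposition}
\pf Let $\tau^{(k)}(\xi)$ be the mean of $\langle\xi,y\rangle^2$ over $P(k)$, and put $L:=\max_{y\in P}|\langle\xi,y\rangle|$ for $\xi\ne0$. Changing the sign of $\xi$ if necessary, we have $\langle\xi,y_0\rangle=L$ for some $y_0\in P$. The cap $P':=\{y\in P:\langle\xi,y\rangle\ge L/2\}$ contains $\frac34y_0+\frac14P$. So it has at least $4^{-n}$ times the volume of $P$, and at least $4^{1-n}$ times its surface area. A facet of $P'$ has no more area than the other facets together, so at least half of $\partial P'$ lies on $\partial P$. Hence
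\[
4^{-n-1}L^2\le\tau^{(k)}(\xi)\le L^2\qquad(k=n-1,\,n).
\]
It follows that the maximum of $\tau^{(n-1)}/\tau^{(n)}$ on $\Sp$ is at most $4^{2n+2}$ times its minimum.

If $\varphi_1=0$, an admissible space determines $\varphi_2$ up to a factor. Let $V_n$ be the space of harmonics of the cube, for which $\varphi_1=0$ and $\varphi_2=|\xi|^2$. Let $V_{n-1}$ be a linear image of it with $\varphi_2=|\xi|^2+4^{2n+2}\xi_1^2$. This pair violates the bound just obtained. \qed

Two questions are left open. We have not determined which pairs $(\cH_{P(n-1)},\cH_{P(n)})$ occur when the two spaces are not both harmonic. Nor do we know how many vertices are needed to realize a given admissible space, since the construction above makes no attempt at economy.

\end{document}
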